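# A universal input for attack detection in nonlinear control systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attacker controls the actuators of a nonlinear system, knows the model and the entire planned input, and must leave the trusted measurements unchanged. Which attacks can the choice of input expose promptly? We answer this exactly for continuous semialgebraic, and more generally o-minimal, systems with bounded inputs and convex sets of attack velocities. No rank or relative-degree condition is needed.

A finite algorithm produces a set $K$ of pairs (expected state, true state). One explicit pulse pattern, occupying an arbitrarily small fraction of the time, immediately exposes every attack that leaves $K$. Conversely, from a dense open subset of $K$, a causal attacker hides from every input for a positive time. For semialgebraic systems, polynomially many pulses and polynomially small noise suffice to reach a given accuracy.

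As a consequence, a single sensor that makes a linear system observable protects it against any number of hijacked bounded actuators. We also show that the characterization of secure robot trajectories by Liu, Bianchin and Pasqualetti fails in both directions, and we solve their planning problem with smooth inputs.

## 1. Introduction

Consider the system
$$\dot x=F(x,u),\qquad u\in U,\qquad y=h(x),\tag{1}$$
where $y$ collects the measurements that cannot be spoofed. A planner commands an input $v$ and expects a trajectory $x$. An attacker substitutes an input $w$, producing a trajectory $x'$. The attack is hidden while $h(x')=h(x)$. Primes always denote attacked quantities.

Liu, Bianchin and Pasqualetti [1] asked how to choose $v$ so that every deviation is detected. They treated two planar robot models and presented this as a first step towards the fundamental limits of attack detection in nonlinear systems. They left open general dynamics and sensors, noise, and the set of securely reachable states.

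### Previous results

**Linear systems with unbounded attacks.** Here the theory is complete. Undetectable attacks exist exactly when the attacked system has nontrivial zero dynamics (Pasqualetti, Dörfler and Bullo [3]; see also [4] and the survey [5]). The planned input is irrelevant, and such attacks always exist when attacked inputs outnumber trusted outputs.

**Nonlinear systems.** There are constructions of stealthy attacks for particular classes [6] and sufficient conditions for vulnerability [7]. Martinelli [8] gives a general rank test for weak local observability under unconstrained analytic unknown inputs. That test concerns nearby states and does not use actuator bounds.

**Actuator bounds.** The idea that saturation can reveal attacks appears in [1, 2] and in Cristofaro, Galeani and Corradini [9]. For linear systems, bounds also limit an attacker's reachable set [10] and can destroy input redundancy [11].

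**Input design.** Watermarking [12] adds a signal that the attacker does not know. When there is no attacker, Sussmann [13] proved that an analytic system has universal inputs, which distinguish all distinguishable pairs of states.

### What is new

Theorem 1 is a universal-input theorem against an adversary who knows the input in advance. It yields a necessary and sufficient condition for prompt detection, decidable for semialgebraic systems (Corollary 2). To our knowledge, no such characterization was known for general nonlinear systems with bounded actuators.

Theorem 3 gives polynomial bounds under noise and finite switching. Theorem 4 shows that actuator bounds replace the zero-dynamics criterion by ordinary observability, for all linear systems and a standard nonlinear class. Theorem 5 corrects and solves the planning problem of [1].

Our algorithm is modelled on the zero dynamics algorithm [14], on discriminating domains in differential games [15], and on simulation relations [16]. The new step is to run it with Bouligand's paratingent cone. A single open-loop input then enforces every step, including at singular points, and a dimension count makes the algorithm stop.

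## 2. Results

### The model

We work with a game in a Euclidean space,
$$\dot z=\Phi(z,v,w),\qquad v\in V\subset\mathbb R^m,\quad w\in W,\tag{2}$$
together with a nonempty *no-alarm set* $R$. We assume throughout:

- **(H1)** $V$ and $W$ are nonempty and compact, $R$ is closed, $\Phi$ is continuous, and every set $\Phi(z,v,W)$ is convex.
- **(H2)** $V,W,R,\Phi$ are definable in an o-minimal expansion of the real field [17].

The reader may take "definable" to mean "semialgebraic". This already covers polynomials, norms, saturations and ReLU networks. The general notion also allows exponentials and analytic functions on compact boxes.

Inputs are measurable, and intervals have positive length. A *motion against* $v$ is a solution of (2) for some $w(\cdot)$, which may depend on all of $v$. A motion is *hidden* if it stays in $R$.

System (1), with $F$ locally Lipschitz in $x$, is the case
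$$z=(x,x'),\quad \Phi=(F(x,v),F(x',w)),\quad V=W=U,\quad R=\{h(x)=h(x')\}.$$
In this case $\Delta$ denotes the diagonal $\{x=x'\}$. The general form (2) also covers partially hijacked actuators, bounded disturbances and alarm thresholds.

An input $v$ is **rich** if, for every time interval $I$ and every nonempty relatively open $O\subset V$, the set $\{t\in I:v(t)\in O\}$ has positive measure.

A **masking manifold** is an embedded $C^1$ submanifold $M\subset R$ such that
$$\Phi(z,v,W)\cap T_zM\ne\emptyset\qquad\text{for all }z\in M,\ v\in V.$$
Its components may have different dimensions.

A **causal attack** from $z_0$ assigns to every input a motion starting at $z_0$. Whenever two inputs agree a.e. before time $t$, so must the assigned motions and attack signals.

### The algorithm

Let $S$ be closed and $z\in S$. The *paratingent cone* $P_S(z)$ is the set of limits of $s_j(b_j-a_j)$, where $s_j>0$ and $a_j,b_j\in S$ tend to $z$. Define
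$$\mathcal DS=\{z\in S:\ \Phi(z,v,W)\cap P_S(z)\neq\emptyset\ \text{ for every }v\in V\}.$$
Put $R_0=R$, $R_{i+1}=\mathcal DR_i$, $d=\dim R$, and
$$K=R_{d+1}.$$

**Theorem 1.**

(a) *Termination.* We have $\mathcal DK=K$. The set $K$ contains every masking manifold, and some masking manifold $M$ is dense and relatively open in $K$.

(b) *Defence.* Against a rich input, every motion that is hidden on an interval lies in $K$ throughout that interval.

(c) *Attack.* From every $z_0\in M$ there is a causal attack that stays hidden, against every input, until the motion reaches $K\setminus M$ or escapes to infinity. This takes at least a time $\tau(z_0)>0$ that does not depend on the input.

(d) *Cost.* Every input on $[0,T]$ can be made rich by overwriting it on a set of arbitrarily small measure. The pattern depends only on $V$ and on the measure allowed. Rich inputs form a dense $G_\delta$ subset of $L^1([0,T],V)$.

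Thus, up to closure, the states that can be hidden for a while from one publicly announced rich input are exactly those that can be hidden for a while from all inputs.

**Corollary 2.** For system (1), the following are equivalent.

1. $K=\Delta$.
2. For every $x_0\ne x_0'$ and every $\tau>0$, there is an input against which no motion from $(x_0,x_0')$ is hidden on $[0,\tau]$.
3. For every rich input, $h(x')=h(x)$ on an interval implies $x'=x$ on that interval.

For semialgebraic data with rational coefficients, $K$ is computable and these conditions are decidable.

### Noise and finite switching

Call an absolutely continuous curve *$\varepsilon$-hidden against* $v$ if, almost everywhere,
$$\operatorname{dist}(z,R)\le\varepsilon,\qquad \operatorname{dist}\big(\dot z,\Phi(z,v,W)\big)\le\varepsilon .$$
This allows for sensor noise, process noise and model error. We use the convention $\operatorname{dist}(z,\emptyset)=\infty$.

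**Theorem 3.** Suppose the o-minimal structure is polynomially bounded, as in the semialgebraic case. Let $Q$ be a closed ball. There are $N$ and $\eta_0>0$ with the following property.

For each $\eta\le\eta_0$ with $1/\eta\in\mathbb N$, there is an $\eta$-periodic pattern of at most $\eta^{-N}$ constant pulses per unit time, occupying at most a fraction $2\eta$ of the time. If any input is overwritten with this pattern, then every $\eta^N$-hidden curve in $Q$, on an interval of length at least $\eta$, satisfies
$$\operatorname{dist}(z(t),K)\le\eta$$
throughout that interval.

So when $K=\Delta$, any finite-horizon plan can be followed to within $O(\eta)$, and any deviation larger than $\eta$ is exposed within time $\eta$.

### One sensor against any number of actuators

**Theorem 4.**

(a) For $\dot x=Ax+Bu$, $y=Cx$, we have $K=\{x'-x\in\mathcal N\}$, where $\mathcal N=\bigcap_{i\ge0}\ker CA^i$. Hence $K=\Delta$ if and only if $(A,C)$ is observable.

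(b) Suppose the state consists of blocks $x_1,\dots,x_n$, that $y=x_1$, and that
$$\dot x_i=f_i(x_1,\dots,x_{i+1})+g_i(x_1,\dots,x_i,u)\qquad(i<n),$$
with each $f_i$ injective in $x_{i+1}$. Then $K=\Delta$, whatever the equation for $x_n$.

(c) In (a), let $(A,C)$ be observable, $B$ injective and $U=[-1,1]^m$. Every trajectory on $[0,T]$ is a uniform limit of bang-bang trajectories with finitely many switches, each of which is the only trajectory with its output.

By Gauthier and Bornard [20], a smooth single-output control-affine system that is observable for every input has the form (b) near generic points.

### The planar robot

As in [1], call a trajectory on $[0,T]$, and its input, *secure* if no other trajectory with the same initial state has the same output. After normalization, the robot of [1] is
$$\ddot p=u,\qquad p\in\mathbb R^2,\quad |u|\le1,\quad y=|p|^2 .$$
Its satellite receiver can be spoofed freely and plays no role. Let $\ell=p\times\dot p$ be the angular momentum.

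The theorem "Secure control inputs" in [1, §5] states that a piecewise continuous input is secure if and only if $p\ne0$ and $u=\pm p/|p|$ at all times. It would follow that secure trajectories conserve $\ell$. Both directions of that theorem are false.

**Theorem 5.** Fix an initial state with $\ell>0$.

(a) No piecewise continuous input of the form $\pm p/|p|$ is secure. A hidden piecewise continuous attack can change $p(T)$.

(b) Every trajectory with $\ell>0$ on $[0,T]$ is a uniform limit of secure trajectories with $C^\infty$ inputs. Every state with $\ell>0$ is the exact endpoint of a secure trajectory with a $C^\infty$ input.

(c) No secure trajectory reaches a state with $\ell<0$.

The case of negative initial $\ell$ is symmetric. Part (a) applies to the numerical example in [1, §5], where $\ell=2$.

## 3. Proof of Theorem 1(a)–(c) and Corollary 2

We use the following standard facts [17, 18].

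- **(O1)** Sets obtained from definable sets by first-order formulas are definable. Definable families of nonempty sets have definable, hence Borel, selections.
- **(O2)** For a definable set $S$, let $\operatorname{Reg}S$ be the set of points near which $S$ is a $C^1$ submanifold. It is definable, relatively open and dense in $S$.
- **(O3)** A definable subset with empty relative interior in a nonempty definable set has smaller dimension.

The graph of $P_S$ is closed, by a diagonal argument. Since $W$ is compact, $\mathcal DS$ is closed. It is definable when $S$ is, by (O1).

The operator $\mathcal D$ is monotone. It is also local: if two closed sets agree in an open set, so do their images. Finally, $P_S(z)=T_zS$ at points of $\operatorname{Reg}S$, because there $S$ is locally the graph of a $C^1$ function.

### Termination

Let $M_i$ be the set of points of $\operatorname{Reg}R_i$ near which $R_i=R_{i+1}$. It is a definable masking manifold, relatively open in $R_i$. By locality, $M_i\subset M_{i+1}$.

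Put $E_i=R_i\setminus\overline{M_i}$. Then $E_i$ is relatively open in $R_i$, and $E_{i+1}\subset E_i$.

Suppose $E_{i+1}$ contains a nonempty relatively open subset $O$ of $E_i$. Then $O$ is relatively open in $R_i$ and contained in $R_{i+1}$. By (O2), $O$ contains a point of $\operatorname{Reg}R_i$. That point belongs to $M_i$, which contradicts $O\subset E_i$.

By (O3), therefore, $\dim E_{i+1}<\dim E_i$ whenever $E_i\neq\emptyset$. Since $\dim E_0\le d$, we get $E_{d+1}=\emptyset$. Thus $K=\overline M$ with $M=M_{d+1}$. The closed set $\mathcal DK$ contains $M$, so it equals $K$.

If a masking manifold lies in $R_i$, its tangent spaces lie in the cones $P_{R_i}$, so it lies in $R_{i+1}$. By induction it lies in $K$. This proves (a).

### Defence

**Lemma 6.** Let $S$ be closed and $v$ rich. A motion against $v$ that stays in $S$ on an interval $I$ stays in $\mathcal DS$ on $I$.

*Proof.* Difference quotients of the motion are rescaled secants of $S$. So for almost every $t\in I$,
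$$\Phi(z(t),v(t),w(t))=\dot z(t)\in P_S(z(t)).\tag{3}$$
Fix any $t_0\in I$ and $a\in V$. By richness there are times $t_j\to t_0$ in $I$ at which (3) holds and $v(t_j)\to a$. Along a subsequence, $w(t_j)\to b\in W$. Since $P_S$ has closed graph, $\Phi(z(t_0),a,b)\in P_S(z(t_0))$. As $a$ was arbitrary, $z(t_0)\in\mathcal DS$. ∎

Applying the lemma to $R_0,\dots,R_d$ in turn proves (b).

### Attack

For $z\in M$ and $v\in V$, put $\Psi(z,v)=\Phi(z,v,W)\cap T_zM$. This map has nonempty compact convex values. It is locally bounded with closed graph over $M\times V$, so it is upper semicontinuous.

A locally bounded differential inclusion with nonempty compact convex values, upper semicontinuous in the state and measurable in time, has local solutions [19]. Applying this in charts of $M$ shows that
$$\dot z\in\Psi(z,v(t)),\qquad z\in M,\tag{4}$$
has local solutions for every input, initial point and initial time.

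Every solution extends to a maximal one. If a maximal solution has finite lifetime and is bounded, it is Lipschitz and has a limit in $K$. By local existence, that limit is not in $M$.

Choose a closed ball about $z_0$ whose intersection with $K$ lies in $M$. The lifetime is at least the radius of this ball divided by a positive bound for $|\Phi|$ on it. This gives $\tau(z_0)$.

It remains to choose the solutions causally. Suppose maximal solutions from $z_0$ have been assigned causally to some family of inputs, and let $v$ be another input. For each member of the family, restrict its solution to the initial interval on which that member agrees with $v$.

By causality these restrictions are consistent. Their union, together with the initial point, is a solution of (4) for $v$. Extend it to a maximal solution. The enlarged assignment is still causal, so Zorn's lemma gives a causal assignment for all inputs.

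By (O1) there is a Borel map $\kappa$ into $W$ such that $\Phi(z,v,\kappa(z,v,\zeta))=\zeta$ whenever $\zeta\in\Phi(z,v,W)$. The attack signal $w=\kappa(z,v,\dot z)$ is measurable and causal. This proves (c).

### Proof of Corollary 2

Theorem 1(b) gives $1\Rightarrow3$. Rich inputs exist (Section 4), so $3\Rightarrow2$.

The diagonal is a masking manifold, with $w=v$, so $\Delta\subset K$. If $K\ne\Delta$, the dense subset $M$ contains a point outside $\Delta$. Theorem 1(c) then shows that condition 2 fails. Hence $2\Rightarrow1$.

For semialgebraic data, each of the $d+1$ steps is an instance of Tarski's quantifier elimination. ∎

## 4. The pulse pattern: proofs of Theorems 1(d) and 3

### Construction

Take $\eta\le1/2$ with $1/\eta\in\mathbb N$. Take it so small that, for every $\delta\le\eta$, the set $V$ has a $\delta$-net of at most $\delta^{-m-1}$ points. Put
$$\delta_1=\eta,\qquad\delta_{j+1}=\delta_j^{\,m+5}.$$

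To define *level $j$*, cut time into periods of length $\delta_j$. Divide the initial segment of length $\delta_j^2$ of each period into $\delta_j^{-m-1}$ *pulses* of length $\delta_j^{m+3}$. Give these pulses constant values that run through a $\delta_j$-net of $V$, with repetitions allowed.

Given a plan $\bar v$, let $v_k$ be the result of overwriting it successively with levels $1,\dots,k$. Level $j$ occupies a fraction $\delta_j$ of the time, and $\sum\delta_j\le2\eta$. By Borel–Cantelli, almost every time is overwritten only finitely often, so the limit $v_\infty$ exists a.e.

A level-$j$ pulse is a union of whole periods of each finer level, and $\sum_{i>j}\delta_i\le\delta_j$. This gives:

**(P)** For $j\le k\le\infty$, the input $v_k$ takes the prescribed value on each level-$j$ pulse, except on at most a fraction $\delta_j$ of that pulse.

By (P), $v_\infty$ is rich. It differs from $\bar v$ on a subset of $[0,T]$ of measure at most $2\eta(T+1)$.

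Richness is a countable family of open conditions in $L^1$, indexed by rational intervals and a countable base of $V$. This proves Theorem 1(d). ∎

### One quantitative step

In a polynomially bounded structure we have one more standard fact [18].

- **(O4)** If $\omega\ge0$ is definable and $\omega(\rho)\to0$ as $\rho\downarrow0$, then $\omega(\rho)\le\rho^\alpha$ for some $\alpha>0$ and all small $\rho$.

Applied to the modulus of continuity, (O4) shows that $\Phi$ is Hölder on $Q\times V\times W$, with some exponent $\beta\in(0,1]$.

**Lemma 7.** Let $S$ be closed and definable. There are $\gamma,\delta_*>0$, independent of $\eta$, $k$ and the plan, with the following property. Let $j\le k$ and $\delta=\delta_j\le\delta_*$. Let $z:I\to Q$ be absolutely continuous, where $|I|\ge2\delta$, and suppose that a.e.
$$\operatorname{dist}\big(\dot z,\Phi(z,v_k,W)\big)\le\delta,\qquad \operatorname{dist}(z,S)\le\delta_{j+1}.$$
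Then $\operatorname{dist}(z,\mathcal DS)\le\delta^\gamma$ on $I$.

*Proof.* Let $\Gamma(\rho)$ be the set of $\zeta\in Q$ such that, for every $a\in V$, there are $p_1,p_2\in S$ and $s>0$ with
$$|p_1-\zeta|\le\rho,\qquad|p_2-\zeta|\le\rho,\qquad \operatorname{dist}\big(s(p_2-p_1),\Phi(\zeta,a,W)\big)\le\rho .$$
If $\zeta_i\in\Gamma(\rho_i)$, $\rho_i\to0$ and $\zeta_i\to\zeta$, then $\zeta\in\mathcal DS$. This follows from the compactness of $W$ and the definition of $P_S$.

Since $Q$ is compact, the definable function
$$\omega(\rho)=\sup_{\zeta\in\Gamma(\rho)}\min\{1,\operatorname{dist}(\zeta,\mathcal DS)\}\qquad(\sup\emptyset=0)$$
tends to $0$. By (O4), $\omega(\rho)\le\rho^\alpha$ for small $\rho$. It now suffices to show that $z(t)\in\Gamma(c\delta^\beta)$ for all $t\in I$, since we can then take $\gamma=\alpha\beta/2$. Here and below, $c$ denotes constants depending only on $\Phi,Q,V,W$.

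Fix $t\in I$ and $a\in V$, and put $Y=\Phi(z(t),a,W)$. The interval $I$ contains a whole level-$j$ period within distance $2\delta$ of $t$. That period contains a pulse $[t_1,t_2]$ whose value is within $\delta$ of $a$.

The curve $z$ is $c$-Lipschitz. By (P) and Hölder continuity, $\operatorname{dist}(\dot z,Y)\le c\delta^\beta$ on this pulse, except on a fraction at most $\delta$, where the distance is at most $c$. Since $Y$ is convex, averaging gives
$$\operatorname{dist}\Big(\frac{z(t_2)-z(t_1)}{\delta^{m+3}},\,Y\Big)\le c\delta^\beta .$$

Replace $z(t_1),z(t_2)$ by nearest points $p_1,p_2\in S$. The quotient changes by at most $2\delta_{j+1}/\delta^{m+3}=2\delta^2$, and both points are within $c\delta$ of $z(t)$. Hence $z(t)\in\Gamma(c\delta^\beta)$. ∎

### Proof of Theorem 3

Take $\gamma$ and $\delta_*$ valid for all of $R_0,\dots,R_d$. Take $\eta_0\le\delta_*$ small enough for the construction. Choose an integer $\sigma\ge2$ with $\gamma(m+5)^{\sigma-1}\ge1$, so that
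$$\delta_j^\gamma\le\delta_{j-\sigma+1}\qquad(j>\sigma).$$
Put $k=(d+1)\sigma+1$ and $N=(m+5)^k$, so that $\eta^N=\delta_{k+1}$. We use the input $v_k$. Its number of pulses per unit time is
$$\sum_{j\le k}\delta_j^{-m-2}\le2\delta_k^{-m-2}\le\eta^{-N}.$$

Let $z$ be $\eta^N$-hidden in $Q$ on an interval of length at least $\eta$. We claim that
$$\operatorname{dist}(z,R_i)\le\delta_{k-i\sigma+1}\qquad(0\le i\le d+1).$$
For $i=0$ this is the hypothesis. If it holds for some $i\le d$, then Lemma 7 with $S=R_i$ and $j=k-i\sigma$ gives it for $i+1$. At $i=d+1$ we obtain $\operatorname{dist}(z,K)\le\delta_2\le\eta$. ∎

## 5. Computing $K$: proof of Theorem 4 and an example

Fix a masking manifold $M$ for system (1). Call a $C^1$ function $\phi$ of the state *shared* if $\phi(x)=\phi(x')$ on $M$. For each $(x,x')\in M$ and $v\in U$, tangency provides a response $w\in U$ such that
$$D\phi(x)F(x,v)=D\phi(x')F(x',w)\quad\text{for every shared }\phi.\tag{5}$$
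We also use the following fact about a nonempty bounded set $Y$:
$$a+Y\subset a'+Y\quad\Longrightarrow\quad a=a'.\tag{6}$$
Indeed, iterating the inclusion shows that $Y$ contains $y+j(a-a')$ for all $y\in Y$ and $j\ge1$.

**Proof of Theorem 4(a).** The function $Cx$ is shared. If $CA^ix$ is shared, then (5) gives
$$CA^{i+1}x+CA^iBU\subset CA^{i+1}x'+CA^iBU .$$
By (6), $CA^{i+1}x$ is shared. Hence $K\subset\{x'-x\in\mathcal N\}$. This subspace is itself a masking manifold, with $w=v$. ∎

**Proof of Theorem 4(b).** The block $x_1$ is shared. Suppose $x_1,\dots,x_i$ are shared. Apply (5) to $x_i$, and then (6) with $Y=g_i(x_1,\dots,x_i,U)$. This shows that $f_i$ has equal values at $x$ and $x'$. By injectivity, $x_{i+1}$ is shared. ∎

**Proof of Theorem 4(c).** We adapt the classical uniqueness argument for bang-bang extremals. Piecewise constant inputs with values in $\{\pm1\}^m$ are weak-$*$ dense among all inputs, so their trajectories are uniformly dense. It therefore suffices to approximate one such input $\bar v$ in measure.

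The adjoint system $-\dot\pi=A^{\mathsf T}\pi+C^{\mathsf T}\lambda$ is controllable. The Gramian formula steers it between any two points, in any positive time, with analytic $\lambda$.

For each vertex $a\in\{\pm1\}^m$, choose $\pi_a$ with $B^{\mathsf T}\pi_a=a$. The free motion ($\lambda=0$) from $\pi_a$ keeps $\operatorname{sign}B^{\mathsf T}\pi=a$ for a fixed positive time.

Alternate such free motions with very short steering arcs. This gives a continuous, piecewise analytic $\pi$ with $\pi(0)=\pi(T)=0$, such that $v:=\operatorname{sign}B^{\mathsf T}\pi$ equals $\bar v$ outside a set of arbitrarily small measure. Each arc has an endpoint at which all components of $B^{\mathsf T}\pi$ are nonzero. By analyticity these components have finitely many zeros, so $v$ has finitely many switches.

Let $x$ be the trajectory of $v$. Let $x'$ be any trajectory, with input $w$ and any initial state, and put $e=x'-x$. Integrating the derivative of $\pi^{\mathsf T}e$ gives
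$$\int_0^T\sum_j\big|(B^{\mathsf T}\pi)_j\big|\,|w_j-v_j|\,dt=-\int_0^T\lambda^{\mathsf T}Ce\,dt .$$
If the outputs agree, then $w=v$ a.e. Observability then gives $e=0$. ∎

For nonlinear systems, observability alone does not suffice. The system $\dot x_1=x_2u_1$, $\dot x_2=u_2$, $y=x_1$, with $U=[-1,1]^2$, is observable. Yet $K=R_1=\{x_1=x_1',\ |x_2|\le|x_2'|\}$, because the attacker can hide wherever its gain is larger.

### A known initial state

When the initial state is known, security can hold although $K\ne\Delta$.

**Proposition 8.** Let $F=f(x)+G(x)u$, with $f,G\in C^1$ and $G$ of constant rank. Let $\Pi(x)$ be the orthogonal projection onto $(\operatorname{im}G(x))^\perp$. Consider a trajectory on $[0,T]$ with a rich input. Suppose there is $c>0$ such that
$$|x'-x|\le c\,|\Pi(x)(x'-x)|$$
whenever $x$ is on this trajectory, $(x,x')\in K$ and $|x'-x|\le1/c$. Then the trajectory is secure.

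*Proof.* Consider a hidden attack from the same initial state. Put $e=x'-x$ and $\xi=\Pi(x)e$. Since $\Pi G=0$,
$$\dot\xi=\dot\Pi e+\Pi\big[f(x')-f(x)+(G(x')-G(x))w\big].$$
By Theorem 1(b), $(x,x')\in K$. So $|\dot\xi|\le c_1|e|\le c_1c|\xi|$ as long as $|e|\le1/c$. Since $\xi(0)=0$, Gronwall's inequality gives $e\equiv0$. ∎

**Example: three hijacked inputs and one range sensor.** Consider a drone $\dot p=\nu$, $\dot\nu=g+u$ in $\mathbb R^3$, with gravity $g\neq0$, $|u|\le1$ and $y=|p|^2$.

Points with $p\ne0$ are dense in any masking manifold. Otherwise tangency would give $\nu=0$ on an open piece, and then $g+v=0$ for every $v$. On the part where $p\neq0$, we apply (5) four times.

1. Differentiating $|p|^2$ shows that $p\cdot\nu$ is shared.
2. The derivative of $p\cdot\nu$ is $E+p\cdot u$, where $E=|\nu|^2+g\cdot p$. By (6), $E$ is shared. The response to $v=p/|p|$ must therefore be $w=p'/|p'|$.
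3. With these inputs, $\dot E=3g\cdot\nu+2p\cdot\nu/|p|$. So $g\cdot\nu$ is shared.
4. With the same inputs, the derivative of $g\cdot\nu$ is $|g|^2+g\cdot p/|p|$. So $g\cdot p$ is shared, and hence so is $|\nu|^2$.

The Gram matrices of $(p,\nu,g)$ and $(p',\nu',g)$ thus agree. Conversely, the graph of each orthogonal map fixing $g$ is a masking manifold. Hence
$$K=\{(p,\nu,Op,O\nu):O\in \mathrm O(3),\ Og=g\}.$$

Suppose $\det(p,\nu,g)\ne0$ along a trajectory. For pairs in $K$ near the diagonal, $O$ is then a small rotation about $g$, and $|O\nu-\nu|\le c|Op-p|$. By Proposition 8, every such trajectory with a rich input is secure.

## 6. Proof of Theorem 5

Use polar coordinates $(r,\theta)$, and let $(a,b)$ be the radial and tangential components of the input. Then
$$\ddot r=a+\ell^2/r^3,\qquad\dot\ell=rb,\qquad\dot\theta=\ell/r^2 .\tag{7}$$
A hidden attack has the same function $r$. Put $e=\ell'-\ell$ and $q=(2\ell+e)/r^2$. While $r>0$, hidden attacks correspond exactly to Lipschitz functions $e$ with $e(0)=0$ for which
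$$a'=a-qe/r,\qquad b'=b+\dot e/r\tag{8}$$
satisfy $a'^2+b'^2\le1$ a.e. Moreover, $\theta'-\theta=\int e/r^2\,dt$.

### (a) Radial thrust is not secure

Here $b=0$, so $\ell$ is a positive constant and $r>0$. Choose an interval on which $a$ is a constant $s\in\{\pm1\}$, and a smooth function $\varphi\not\equiv0$ supported inside it. Put $e=s\mu\varphi^2$, with $\mu>0$ small.

On that interval, $a'=s(1-\chi)$ with $\chi=q\mu\varphi^2/r$. There are constants $c_1,c_2>0$ such that, for all small $\mu$,
$$c_1\mu\varphi^2\le\chi\le1,\qquad b'^2=4\mu^2\varphi^2\dot\varphi^2/r^2\le c_2\mu^2\varphi^2 .$$
Therefore, for small $\mu$,
$$a'^2+b'^2\le1-c_1\mu\varphi^2+c_2\mu^2\varphi^2\le1.$$
Outside the interval, $(a',b')=(a,b)$. The attack is thus admissible and hidden. It rotates $p(T)$ by the small nonzero angle $s\mu\int\varphi^2/r^2\,dt$. ∎

The proof in [1] shows that the two inputs agree at any instant when the states agree, and then iterates in time. That step would require uniqueness for an inequality of the type $|\dot e|\le c\sqrt{|e|}$, where uniqueness fails.

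### (b) Spinning thrust is secure

**Lemma 9.** Let $(a,b)=(\cos\psi,\sin\psi)$, where $\psi$ is continuous and strictly decreasing and $\psi(0),\psi(T)\in\pi\mathbb Z$. Call the time intervals between consecutive values of $\psi$ in $\pi\mathbb Z$ *half-turns*. If $\int_{t_0}^{t_1}r\,dt<\ell(t_0)$ on every half-turn $[t_0,t_1]$, then the trajectory is secure.

*Proof.* By induction it suffices to show that $e(t_0)=0$ implies $e=0$ on $[t_0,t_1]$.

Since $|\dot\ell|,|\dot\ell'|\le r$, both $\ell$ and $\ell'$ are positive on the half-turn. So $r>0$, and $q$ is continuous and positive. From $aa'+bb'\le1=a^2+b^2$ and (8) we obtain
$$b\,\dot e\le q\,a\,e\quad\text{a.e.}\tag{9}$$

Regard $q$ as a given function. Then (9) is unchanged when $(a,b,e)$ is replaced by $(-a,-b,-e)$. We may therefore assume that $b>0$ on $(t_0,t_1)$ and that $a$ increases from $-1$ to $1$. Let $t_*$ be the zero of $a$.

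On $(t_0,t_*)$, (9) gives $\dot e\le0$ a.e. where $e>0$. So $e\le0$ on $[t_0,t_*]$.

Also by (9), the function $e(t)\exp\big(-\int_{t_*}^tqa/b\big)$ is nonincreasing on $(t_0,t_1)$. Hence $e\le0$ on the whole half-turn. If $e\not\equiv0$, then $e<0$ on some interval $(t_2,t_1)$ with $t_2>t_*$. On that interval (9) gives $\dot e\le0$, so $e(t_1)<0$.

Now let $t\to t_1$ through times at which (9) holds and $|\dot e|\le2r$. The left side of (9) tends to $0$, because $b\to0$. The right side tends to $q(t_1)e(t_1)<0$. This is a contradiction. ∎

*Approximation.* Call a plan *regular* if $\ell>0$ along it and its input is smooth, has norm less than $1$, and vanishes near $0$ and $T$. Regular plans are uniformly dense among trajectories with $\ell>0$.

Write the polar input of a regular plan as a complex function $c(t)$. For large $\omega$ with $\omega T\in\pi\mathbb Z$, drive (7) with
$$a+ib=\frac{c+e^{-i\omega t}}{1+\bar c\,e^{-i\omega t}} .$$
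This input is smooth and has modulus $1$. Its argument is $\psi=-\omega t+2\arg(1+ce^{i\omega t})$, so
$$\dot\psi=-\omega\,\frac{1-|c|^2}{|1+ce^{i\omega t}|^2}+O(1),\qquad\psi(0)=0,\quad\psi(T)=-\omega T .$$
Thus $\psi$ is strictly decreasing, and half-turns have length $O(1/\omega)$.

For fixed $c$, the mean of $(c+\zeta)/(1+\bar c\zeta)$ over $|\zeta|=1$ is $c$. Hence $a+ib\to c$ weak-$*$ as $\omega\to\infty$. System (7) is affine in $(a,b)$, so its trajectories converge uniformly to the plan. Lemma 9 therefore applies for large $\omega$.

*Exact endpoints.* Let $x_F$ be a state with $\ell>0$. Take a long straight segment leaving the initial position along the initial velocity. Take another arriving at the final position along the final velocity.

The angle $\theta$ increases strictly along both segments. They can therefore be joined into one smooth polar graph $r=\rho(\theta)>0$, after adding full turns if necessary. Traverse this curve with smooth positive speed: brake on the first segment, move slowly on the curved part, and accelerate on the last segment. This gives a regular plan ending at $x_F$.

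The double integrator is controllable using smooth inputs supported in $(0,T)$. So this plan belongs to a family of regular plans, affine in a parameter $\xi$, with endpoints $x_F+\xi$. Here $\xi$ ranges over a small closed ball $\mathcal B\subset\mathbb R^4$ centred at $0$.

The approximation above is uniform in $\xi$. The endpoint $X_\omega(\xi)$ of the secure trajectory is continuous in $\xi$ and converges uniformly to $x_F+\xi$. For large $\omega$, the map $\xi\mapsto\xi+x_F-X_\omega(\xi)$ therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and there $X_\omega(\xi)=x_F$. ∎

### (c) The sign of $\ell$ cannot change securely

If $\ell$ becomes negative, it vanishes at some earlier time $t_0$. Then $p(t_0)$ and $\dot p(t_0)$ lie on one line through the origin. Reflecting the rest of the trajectory in that line gives a different admissible trajectory with the same output. ∎

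## 7. Scope of the results

**Hypothesis (H2) cannot be dropped.** Let $\dot z=(1,v)$ with $|v|\le1$. Let $R$ be the plane minus a family of open discs with dense union and summable radii. For any input, a disc of radius $\rho$ meets the motion from $(0,s)$ only for $s$ in a set of measure at most $4\rho$. So against every input, some motion stays hidden forever. Yet no point is hidden for a fixed positive time against all inputs, because $R$ has empty interior.

**Long horizons.** Theorem 1 is exact for detection with arbitrarily short delay. If $K=M$ and motions do not blow up, as for linear systems, it is exact on every horizon. In general, a long manoeuvre may drive the attacker to $K\setminus M$ and expose it there.

**Known initial states.** Corollary 2 lets the initial state be uncertain, as in [3]. When the initial state is known exactly, Theorem 1(b) still confines all hidden attacks to $K$. For general nonlinear systems, however, Proposition 8 is only a sufficient condition for security.

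**Efficiency.** The exponent $N$ in Theorem 3 can be very large. We do not claim that it is optimal, or that the quantifier elimination is efficient.

## References

1. Y.-C. Liu, G. Bianchin, F. Pasqualetti, Secure trajectory planning against undetectable spoofing attacks, *Automatica* 112 (2020), 108655. We refer to the text of arXiv:1902.10869.
2. G. Bianchin, Y.-C. Liu, F. Pasqualetti, Secure navigation of robots in adversarial environments, *IEEE Control Syst. Lett.* 4 (2020), 1–6.
3. F. Pasqualetti, F. Dörfler, F. Bullo, Attack detection and identification in cyber-physical systems, *IEEE Trans. Automat. Control* 58 (2013), 2715–2729.
4. M. Showkatbakhsh, Y. Shoukry, S. Diggavi, P. Tabuada, Securing state reconstruction under sensor and actuator attacks: theory and design, *Automatica* 116 (2020).
5. *Sparsity in control problems: recent trends and open challenges*, arXiv:2610.09787, §6.6.
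6. K. Zhang, C. Keliris, T. Parisini, M. Polycarpou, Stealthy integrity attacks for a class of nonlinear cyber-physical systems, *IEEE Trans. Automat. Control* 67 (2022).
7. A. Khazraei, M. Pajic, Resiliency of nonlinear control systems to stealthy sensor attacks, arXiv:2204.03217.
8. A. Martinelli, Nonlinear unknown input observability and unknown input reconstruction: the general analytical solution, arXiv:2201.07610.
9. A. Cristofaro, S. Galeani, M. L. Corradini, A saturated dynamic input allocation policy for preventing undetectable attacks in cyber-physical systems, *European Control Conference* (2018), 845–850.
10. S. Hadizadeh Kafash, J. Giraldo, C. Murguia, A. Cardenas, J. Ruths, Constraining attacker capabilities through actuator saturation, arXiv:1710.02576.
11. J.-F. Trégouët, J. Kreiss, Input redundancy under input and state constraints, arXiv:2309.01524.
12. Y. Mo, B. Sinopoli, Secure control against replay attacks, *47th Allerton Conference*, 911–918.
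13. H. J. Sussmann, Single-input observability of continuous-time systems, *Math. Systems Theory* 12 (1979), 371–393.
14. A. Isidori, *Nonlinear Control Systems*, 3rd ed., Springer, 1995.
15. P. Cardaliaguet, M. Quincampoix, P. Saint-Pierre, Some algorithms for differential games with two players and one target, *RAIRO Modél. Math. Anal. Numér.* 28 (1994), 441–461.
16. A. J. van der Schaft, Equivalence of dynamical systems by bisimulation, *IEEE Trans. Automat. Control* 49 (2004), 2160–2172.
17. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
18. L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996), 497–540.
19. K. Deimling, *Multivalued Differential Equations*, de Gruyter, 1992, §5.
20. J.-P. Gauthier, G. Bornard, Observability for any $u(t)$ of a class of nonlinear systems, *IEEE Trans. Automat. Control* 26 (1981), 922–926.
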